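# Cross-Monotonic Cost-Sharing Can Force Nearly Linear Inefficiency

Claude

*Autonomous unpublished manuscript*

**Abstract**

Moulin mechanisms turn cross-monotonic cost-sharing methods into groupstrategyproof mechanisms. Roughgarden and Sundararajan proved that every $O(1)$-budget-balanced Moulin mechanism for Steiner tree problems is $\Omega(\log^2 k)$-approximate for the social cost, where $k$ is the number of players served in an optimal solution. They asked whether a cross-monotonic method with good budget-balance always guarantees that some Moulin mechanism has a polylogarithmic approximation ratio. We show that it does not, even when the budget-balance is exact. Let $n$ be the total number of players.

- We construct cost functions that have an exactly budget-balanced cross-monotonic method, but for which every $\beta$-budget-balanced Moulin mechanism is $\Omega(n/(\beta^4\log n))$-approximate. For constant $\beta$, this is optimal up to the factor $\log n$, and every smaller growth rate also occurs. With no restriction on $\beta$, we obtain a lower bound of $\Omega((n/\log n)^{1/5})$.

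- In terms of $k$, we determine the worst case over all such cost functions up to an additive constant. It is $k/\beta\pm1$ for $\beta\le\sqrt k$, and $\sqrt k\pm1$ when $\beta$ is unrestricted.

- We strengthen the Steiner tree lower bound itself from $\Omega(\log^2k/\beta)$ to the optimal $\Omega(\log^2n/\beta)$.

# 1 Introduction

**Moulin Mechanisms.** Serving a set $S$ of players costs $C(S)$, and each player $i$ has a private value $v_i$ for being served. A cost-sharing mechanism decides from bids whom to serve and what to charge. We want it to resist manipulation, to recover its cost, and to keep the *social cost* $C(S)+\sum_{i\notin S}v_i$ near its minimum.

The standard design, due to Moulin [10] and Moulin and Shenker [11], starts from *cross-monotonic* cost shares, which can only fall when more players are served. The resulting mechanism is groupstrategyproof and inherits the budget-balance of the shares. Its social cost is governed by their *summability* [12, 14].

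**The Approximation Hierarchy.** Roughgarden and Sundararajan [13] discovered that cost functions with $O(1)$-budget-balanced cross-monotonic methods are not all equally tractable. The best ratio of an $O(1)$-budget-balanced Moulin mechanism is $\Theta(\log k)$ for submodular and facility location costs. It is $\Theta(\log^2k)$ for Steiner tree and single-sink rent-or-buy costs. The lower bound behind this separation is their Theorem 4.2. Their introduction raises two general questions.

(1) If a cost function has a cross-monotonic method with good budget-balance, must it have a Moulin mechanism with a polylogarithmic ratio?

(2) How much can the unavoidable efficiency loss vary from one cost function to another?

Later results fell into the same two levels. Steiner forest is at level $\Theta(\log^2k)$ [4], and makespan scheduling is at level $\Theta(\log k)$ [3]. A logarithmic loss is unavoidable even for general truthful mechanisms with good budget-balance [5]. Polynomial lower bounds are known for Moulin mechanisms in covering problems [7] and completion time scheduling [3], but they hold because no cross-monotonic method has good budget-balance there. When such a method does exist, $\Omega(\log^2k)$ is the largest previous lower bound we know of.

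Exhibiting one inefficient method does not answer question (1). Even when all nonempty sets have the same cost, charging everything to the lowest-numbered player is inefficient, while equal sharing works well. A negative answer needs a cost function that has a budget-balanced method and makes *every* method inefficient.

**Our Results.** Call a cost function *shareable* if it has an exactly budget-balanced cross-monotonic method.

First, we raise the separation of [13] from polylogarithmic to nearly linear (Section 3). For every constant $\beta$, there are shareable $n$-player cost functions on which every $\beta$-budget-balanced Moulin mechanism is $\Omega(n/\log n)$-approximate. There are also shareable cost functions on which every Moulin mechanism, however little of the cost it recovers, is $\Omega((n/\log n)^{1/5})$-approximate. This answers question (1) negatively. As for question (2), the hierarchy contains every growth rate up to $n/\log n$.

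Both lower bounds also hold for set cover instances with $O(n)$ sets that have 3-budget-balanced cross-monotonic methods. All of these cost functions are subadditive, so they have exactly budget-balanced, $O(\log n)$-approximate mechanisms under a weaker notion of collusion resistance [2].

Second, we prove upper bounds for all shareable cost functions (Section 4). In the parameter $k$ used in [13, Theorem 4.2], our upper and lower bounds differ by at most 2, for every $\beta$. In the parameter $n$, two gaps remain. For constant $\beta$, the worst case lies between $\Omega(n/\log n)$ and $n+1$. For unrestricted $\beta$, it lies between $\Omega((n/\log n)^{1/5})$ and $O((n\log n)^{1/3})$.

Third, we return to Steiner trees (Section 5). The instance in [13] has more than $2^{\sqrt k}$ players, so its bound is at most of order $(\log\log n)^2$. We prove $\Omega(\log^2k/\beta)$ on an instance with fewer than $k^{3/2}$ players, simultaneously for all $\beta$.

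None of our lower bounds requires the consumer sovereignty condition mentioned in [13].

**Techniques.** Our main construction builds on the expander-based matroids of Balcan and Harvey [1], in which many sets can be independently declared cheap or expensive. A single matroid cannot give the lower bound, because submodular costs have $O(\log n)$-approximate Moulin mechanisms [12]. The new step is to chain nearly $n$ such matroids together while preserving cross-monotonicity and exact budget-balance. Averaging cost shares over symmetric configurations comes from Immorlica, Mahdian, and Mirrokni [7]. Using the core to limit the payments of a cheap subset follows [13].

# 2 Preliminaries

**Cost-Sharing Methods.** Let $U$ be a set of $n$ players. Cost functions $C$ are nondecreasing, with $C(\emptyset)=0$. Logarithms have base 2, $[t]=\{1,\dots,t\}$, and $\mathcal H_t$ is the $t$th harmonic number.

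A *cost-sharing method* $\xi$ gives a share $\xi(i,S)\ge0$ to each $i\in S\subseteq U$. For $A\subseteq S$, write $\xi(A,S)=\sum_{i\in A}\xi(i,S)$. As in [13], we only consider methods that never overcharge: $\xi(S,S)\le C(S)$. A method is *$\beta$-budget-balanced* if also $\xi(S,S)\ge C(S)/\beta$ for all $S$. It is *cross-monotonic* if $\xi(i,S)\ge\xi(i,S')$ whenever $i\in S\subseteq S'$.

Cross-monotonic methods satisfy the *core inequality*
$$\xi(A,S)\le\xi(A,A)\le C(A)\qquad(A\subseteq S).\tag{1}$$
In particular, shareable cost functions are subadditive.

**Moulin Mechanisms.** The *Moulin mechanism* $M_\xi$ of a cross-monotonic method $\xi$ starts with $S=U$. While some $i\in S$ bids less than $\xi(i,S)$, it removes such a player. It then serves $S$ at prices $\xi(\cdot,S)$. Since $M_\xi$ is groupstrategyproof [10], we take bids to equal the nonnegative valuations. We call $M_\xi$ $\beta$-budget-balanced if $\xi$ is. We impose no computational limits, so the social cost of serving $S$ is $\pi(S)=C(S)+\sum_{i\notin S}v_i$.

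Let $\rho_k(M)\in[1,\infty]$ be the approximation ratio of $M$ for $\pi$, over the valuation profiles that have an optimal solution with at most $k$ players. The overall ratio is $\rho(M)=\rho_n(M)$.

**Summability.** For an ordered set $T=(i_1,i_2,\dots)$ with prefixes $T_\ell=\{i_1,\dots,i_\ell\}$, define
$$\Sigma_\xi(T)=\sum_{\ell=1}^{|T|}\xi(i_\ell,T_\ell).$$
The method is *$\alpha$-summable* if $\Sigma_\xi(T)\le\alpha\, C(T)$ for every ordered set $T$.

**Theorem 2.1 ([12]; see [13, Theorem 2.4])** *If $\xi$ is cross-monotonic, $\beta$-budget-balanced, and $\alpha$-summable, then $\rho(M_\xi)\le\alpha+\beta$.*

The converse, as stated in [13], needs a technical condition, because a player with a zero share is never removed. The following version is unconditional.

**Lemma 2.2** *Fix a cost function $C$.*

*(a) If $\rho_0(M_\xi)\le\beta$, then $\xi$ is $\beta$-budget-balanced.*

*(b) Suppose every $\beta$-budget-balanced cross-monotonic method $\xi$ has an ordered set $T$ with $|T|\le k$, $C(T)\le1$, and $\Sigma_\xi(T)\ge a$. Then $\rho_k(M)\ge a$ for every $\beta$-budget-balanced Moulin mechanism $M$.*

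Proofs omitted from the main text appear in the Appendix.

# 3 An $\Omega(n/\log n)$ Lower Bound for Shareable Cost Functions

The following is our main result.

**Theorem 3.1** *Let $n,B,D$ be positive integers with $800B^3bD\le n$, where $b$ is the least even integer that is at least $\log(4n)$. There is an $n$-player cost function $C$ such that:*

*(a) $C$ has an exactly budget-balanced cross-monotonic method, and this method is $400B^2D$-summable;*

*(b) for every $\beta\in[1,B]$, every $\beta$-budget-balanced Moulin mechanism $M$ for $C$ has $\rho(M)\ge D/(2\beta)$.*

**Corollary 3.2**

*(i) For every $\beta\ge1$ and $n\ge2$, there is a shareable $n$-player cost function on which every $\beta$-budget-balanced Moulin mechanism has ratio $\Omega(n/(\beta^4\log n))$.*

*(ii) For every $n\ge2$, there is a shareable $n$-player cost function on which every Moulin mechanism has ratio $\Omega((n/\log n)^{1/5})$.*

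*(iii) Fix $\beta\ge1$ and a function $g$ with $1\le g(n)=O(n/\log n)$. There are shareable $n$-player cost functions whose best $\beta$-budget-balanced Moulin mechanisms have ratio $\Theta(g(n))$.*

*Proof:* For (i), take $B=\lceil\beta\rceil$ and $D$ as large as permitted. If no $D$ is permitted, the claim is trivial.

For (ii) and large $n$, take $B=\lfloor(n/(800b))^{1/5}\rfloor$ and $D=B^2$. A mechanism with ratio at most $B$ is $B$-budget-balanced by Lemma 2.2(a). Its ratio is therefore at least $D/(2B)=B/2$.

For (iii) and large $n$, take $B=\lceil\beta\rceil$ and a permitted $D=\Theta(g(n))$. The upper bound follows from part (a) and Theorem 2.1. ∎

## 3.1 The Cost Function

Set $m=2Bb$ and $q=400B^2$. Let $V$ be a set of $mq$ *columns*. The players are the pairs $(x,t)\in V\times[D]$, and $t$ is the *level* of such a player. We pad the universe to size $n$ with dummy players that never affect the cost.

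At each level $t$, we partition $V$ into *blocks* $A_{t,1},\dots,A_{t,q}$ of size $m$. Our goal is to make each block $A=A_{t,u}$ cheap below its own level and expensive at that level. The set $A\times[t-1]$ will cost at most $b$, while $A\times[t]$ will cost $m$. This forces a typical player to pay a substantial share even when all lower players of its column are present. Yet an entire column will cost at most 1.

For a set $J\subseteq[D]\times[q]$ of block indices, let $A(J)$ be the union of the corresponding blocks. Random partitions make small families of blocks nearly disjoint.

**Lemma 3.3** *The partitions can be chosen so that $|A(J)|\ge(m-b/2)|J|$ whenever $|J|\le9B$.*

Fix such partitions. Call $J$ *$t$-legal* if $|J|\le8B$ and every index in $J$ has level greater than $t$. For $Z\subseteq V$, define
$$h(Z,J)=|Z\cup A(J)|-(m-b)|J|,\qquad r_t(Z)=\min_{J\ t\text{-legal}}h(Z,J).$$
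Truncated at $m$, each $r_t$ is essentially a rank function of Balcan and Harvey [1]. For legal $J$, Lemma 3.3 gives
$$h(Z,J)\ge b|J|/2.\tag{2}$$
Thus $r_t(\emptyset)=0$. Adding a column to $Z$ increases $r_t(Z)$ by 0 or 1. Also, $r_t(Z)$ is nondecreasing in $t$. The next lemma relates different levels.

**Lemma 3.4** *Suppose $s\le t$, $r_s(Y)\le m$, and $r_t(Z)\le m$. Then*
$$r_s(Y\cup Z)+r_t(Y\cap Z)\le r_s(Y)+r_t(Z).$$
*If moreover $Z\subseteq Y$, and $J$ and $K$ are minimizers for $r_s(Y)$ and $r_t(Z)$, then $J\cup K$ is a minimizer for $r_s(Y)$.*

We define $C$ and a method $\chi$ together. Given $S$, start with $Z=\emptyset$ and a counter $f=0$. Scan the levels in the order $t=D,D-1,\dots,1$, and within each level scan the columns in a fixed order. On reaching a player $(x,t)\in S$:

1. Compute $\delta=r_t(Z\cup\{x\})-r_t(Z)\in\{0,1\}$.
2. Set $\chi((x,t),S)=\delta$ if $f<m$, and $\chi((x,t),S)=0$ otherwise.
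3. Add $\delta$ to $f$ and add $x$ to $Z$.

Dummy players pay nothing. Let $f(S)$ be the final value of the counter, and define $C(S)=\min\{m,f(S)\}$. By construction, $\chi(S,S)=C(S)$. The next lemma completes the proof of Theorem 3.1(a).

**Lemma 3.5** *The function $C$ is nondecreasing. The method $\chi$ is cross-monotonic and $qD$-summable.*

## 3.2 Every Method Is Inefficient

The lower bound uses only three facts about $C$.

**Lemma 3.6** *For every column $x$ and every block $A$ of level $t$,*
$$C(\{x\}\times[D])\le1,\qquad C(A\times[t-1])\le b,\qquad C(A\times[t])=m.$$

*Proof of Theorem 3.1(b):* Let $\xi$ be cross-monotonic and $\beta$-budget-balanced, with $\beta\le B$. Fix a block $A$ of level $t$ and let $X=A\times[t]$. The players of $X$ pay at least $m/\beta$ in total. By (1), those below level $t$ pay at most $b\le m/(2\beta)$. Cross-monotonicity then gives
$$\sum_{x\in A}\xi\big((x,t),\{x\}\times[t]\big)\ \ge\ \sum_{x\in A}\xi\big((x,t),X\big)\ \ge\ \frac m{2\beta}.$$

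Let $T_x$ be the set $\{x\}\times[D]$, ordered by increasing level. Summing over all $qD$ blocks yields
$$\sum_{x\in V}\Sigma_\xi(T_x)\ge\frac{mqD}{2\beta}.$$
Since $|V|=mq$, some column has $\Sigma_\xi(T_x)\ge D/(2\beta)$. As $C(T_x)\le1$, Lemma 2.2(b) applies. ∎

## 3.3 Set Cover Instances

Consider the set cover instance with the following $O(n)$ sets:

- each set $\{x\}\times[D]$, at cost 1;
- each set $A_{t,u}\times[t-1]$, at cost $b$;
- the whole universe, at cost $m$;
- the set of dummy players, at cost 0.

Let $C'(S)$ be the minimum cost of a cover of $S$.

**Proposition 3.7** *For every $S$, $C(S)\le C'(S)\le3C(S)$.*

Hence $\chi$ is a 3-budget-balanced cross-monotonic method for $C'$. Moreover, $C'$ satisfies Lemma 3.6, so Theorem 3.1(b) holds for $C'$ with the same proof. The lower bounds in Corollary 3.2(i) and (ii) therefore apply to these set cover instances.

# 4 Upper Bounds and the Optimal Trade-Off in $k$

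Scaling down an exactly budget-balanced method gives the following guarantee.

**Proposition 4.1** *For every shareable cost function and every $\beta\ge1$, some $\beta$-budget-balanced Moulin mechanism $M$ has $\rho_k(M)\le\max\{\beta,\,1+k/\beta\}$ for all $k$.*

Taking $k=n$ shows that Corollary 3.2(i) is optimal up to a factor $O(\log n)$ when $\beta$ is constant. In terms of $k$, scaling is optimal up to an additive constant.

**Theorem 4.2** *For every $k\ge1$, there is a shareable set cover cost function such that, for every $\beta\ge1$, every $\beta$-budget-balanced Moulin mechanism $M$ has $\rho_k(M)\ge(k+1)/\beta-1$. Every Moulin mechanism for this function has $\rho_k(M)\ge\sqrt k-1/2$.*

Apply Proposition 4.1 with the factor $\min\{\beta,\sqrt k\}$. Together with Theorem 4.2, it shows that the best guarantee achievable for all shareable cost functions by $\beta$-budget-balanced Moulin mechanisms is within 1 of
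$$\max\{k/\beta,\ \sqrt k\}.$$

The instance in Theorem 4.2 has exponentially many players. The next result shows that a square-root lower bound is impossible in terms of $n$.

**Theorem 4.3** *Every shareable cost function on $n\ge2$ players has a Moulin mechanism with ratio $O((n\log n)^{1/3})$.*

# 5 An $\Omega(\log^2 n)$ Lower Bound for the Steiner Tree Problem

In a Steiner tree cost function, the players sit at vertices of a rooted graph with edge costs. The cost $C(S)$ is that of a cheapest tree joining $S$ to the root.

**Theorem 5.1** *For every integer $p\ge1$ and $k=4^p$, there is a Steiner tree cost function with fewer than $k^{3/2}$ players such that, for every $\beta\ge1$, every $\beta$-budget-balanced Moulin mechanism $M$ has*
$$\rho_k(M)\ge\max\Big\{\frac{p^2}{16\beta},\ \frac p4\Big\}.$$

The Jain–Vazirani method [8] is 2-budget-balanced and $O(\log^2n)$-summable [12]. Multiply its shares by $2/\beta$ and apply Theorem 2.1. With Theorem 5.1, this shows that the optimal worst-case ratio on $n$-player Steiner tree instances is $\Theta(\log^2n/\beta)$ for $2\le\beta\le\log n$, and $\Theta(\log n)$ for larger $\beta$.

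Like [13], we place groups of co-located players on a recursively subdivided graph. That construction replaces each edge by exponentially many paths, so that the alternatives to a single edge dominate the cost. We use only two paths, as in the diamond graphs of Imase and Waxman [6], and apply budget-balance to the alternatives at all scales at once.

## A Missing Proofs from Section 2

The valuation profiles below are the standard ones [11, 12]. The additional step is the passage from $\xi$ to $\tilde\xi$.

*Proof of Lemma 2.2:* (a) Fix $S$. Set $v_i=\xi(i,S)$ for $i\in S$, and $v_i=0$ otherwise. By (1), $\sum_{i\in O}v_i\le C(O)$ for every $O$. So the empty set is optimal, with social cost $\xi(S,S)$. By cross-monotonicity, the mechanism never removes a player of $S$, and hence incurs cost at least $C(S)$. Thus $C(S)\le\beta\,\xi(S,S)$.

(b) Let $M=M_\xi$. Call $Q\supseteq S$ a *free extension* of $S$ if $\xi(i,Q)=0$ for all $i\in Q\setminus S$. By cross-monotonicity, a union of free extensions is a free extension. So there is a largest one, $Q(S)$. If $S\subseteq S'$, then $Q(S)\cup S'$ is a free extension of $S'$, and therefore $Q(S)\subseteq Q(S')$.

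It follows that $\tilde\xi(i,S)=\xi(i,Q(S))$ is cross-monotonic. Its total on $S$ is at most $C(S)$ by (1). That total also equals $\xi(Q(S),Q(S))\ge C(S)/\beta$. Thus $\tilde\xi$ is $\beta$-budget-balanced.

Let $T$ be the ordered set that the hypothesis provides for $\tilde\xi$. For $\varepsilon\in(0,1)$, set $v_{i_\ell}=(1-\varepsilon)\tilde\xi(i_\ell,T_\ell)$, and give all players outside $T$ value zero. Some optimal solution is a subset of $T$, and its social cost is at most $C(T)\le1$.

Let $R$ be the set served by $M$. Suppose $R$ contains a player of positive value, and let $i_\ell$ be the last such player in the order of $T$. Every player of $R\setminus T_\ell$ has value zero, and hence has share zero in $R$. So $R\cup T_\ell$ is a free extension of $T_\ell$, and $R\subseteq Q(T_\ell)$. But then
$$\xi(i_\ell,R)\ge\tilde\xi(i_\ell,T_\ell)>v_{i_\ell},$$
a contradiction. Hence $\pi(R)\ge(1-\varepsilon)a$. Let $\varepsilon\to0$. ∎

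## B Missing Proofs from Section 3

### B.1 Proof of Lemma 3.3

Identify $V$ with $[m]\times[q]$. For $t\in[D]$ and $a\in[m]$, choose independent uniform permutations $\sigma_{t,a}$ of $[q]$. Set
$$A_{t,u}=\{(a,\sigma_{t,a}(u)):a\in[m]\}.$$

Fix $J$ with $1\le j=|J|\le9B$, and reveal the $mj$ entries of its blocks one at a time. Call an entry a *repeat* if it equals an earlier entry. Then $|A(J)|$ is $mj$ minus the number of repeats.

When an entry is revealed, at most $j-1$ earlier entries have the same first coordinate. Say $y$ of them come from the same permutation. The conditional probability of a repeat is then at most $(j-1-y)/(q-y)\le j/q$. So the probability of at least $bj/2$ repeats is at most
$$\binom{mj}{bj/2}\Big(\frac jq\Big)^{bj/2}\le\Big(\frac{4eBj}{q}\Big)^{bj/2}\le\Big(\frac{36e}{400}\Big)^{bj/2}\le2^{-bj}\le(4n)^{-j}.$$
There are at most $(qD)^j\le n^j$ sets $J$ of size $j$. The total failure probability is at most $\sum_{j\ge1}4^{-j}<1$. ∎

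### B.2 Proof of Lemma 3.4

Let $J$ and $K$ be minimizers for $r_s(Y)$ and $r_t(Z)$. By (2), each has size at most $2m/b=4B$. So $J\cup K$ is $s$-legal and $J\cap K$ is $t$-legal.

The sets $Y\cup A(J)$ and $Z\cup A(K)$ have union $Y\cup Z\cup A(J\cup K)$. Their intersection contains $(Y\cap Z)\cup A(J\cap K)$. Since $|J\cup K|+|J\cap K|=|J|+|K|$, we obtain
$$h(Y\cup Z,J\cup K)+h(Y\cap Z,J\cap K)\le h(Y,J)+h(Z,K)=r_s(Y)+r_t(Z).$$
This proves the inequality. If $Z\subseteq Y$, the two terms on the left are at least $r_s(Y)$ and $r_t(Z)$, respectively. Both must then equal these values. ∎

### B.3 Proof of Lemma 3.5

Lemma 3.4 has two consequences for sets $Z\subseteq Z'\subseteq V$. First, if $r_t(Z')<m$, then
$$r_t(Z'\cup\{x\})-r_t(Z')\le r_t(Z\cup\{x\})-r_t(Z).\tag{3}$$
To see this, apply the lemma at level $t$ to $Z'$ and $Z\cup\{x\}$. Both have rank at most $m$, and their intersection contains $Z$.

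Second, if $r_{t+1}(Z')\le m$, then
$$r_{t+1}(Z)-r_t(Z)\le r_{t+1}(Z')-r_t(Z').\tag{4}$$
For this, apply the lemma to $Z$ at level $t$ and $Z'$ at level $t+1$.

During a scan, define the *slack* $d=f-r_t(Z)$, where $t$ is the current level. It starts at zero and does not change when a player is processed. When the level drops from $t+1$ to $t$, it grows by $r_{t+1}(Z)-r_t(Z)\ge0$. Thus, at all times,
$$r_t(Z)\le f.\tag{5}$$

Now let $S\subseteq S'$ and run the two scans in lockstep, using primes for the second. We always have $Z\subseteq Z'$. As long as $f'\le m$, inequality (5) allows us to use (4) at every level drop, so $d\le d'$. Hence
$$f=d+r_t(Z)\le d'+r_t(Z')=f'\qquad\text{as long as } f'\le m.\tag{6}$$

*Monotonicity.* If $f(S')\ge m$, then $C(S)\le m=C(S')$. Otherwise (6) holds at the end of the scan and gives $C(S)\le C(S')$.

*Cross-monotonicity.* Suppose $(x,t)\in S$ pays 1 in $S'$. When this player is reached, $f'<m$ and $\delta'=1$. By (6), $f<m$. By (5) and (3), $\delta=1$. So the player also pays 1 in $S$. As all shares are 0 or 1, this suffices.

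*Summability.* Let $Y$ be the set of columns that meet $S$. At most $D|Y|$ players of $S$ are not dummies, and no share exceeds 1. It is therefore enough to show $|Y|\le qC(S)$. This is clear if $C(S)=m$. Otherwise $r_1(Y)\le C(S)$ by (5). For a minimizer $J$ of $r_1(Y)$, inequality (2) gives
$$|Y|\le r_1(Y)+m|J|\le(1+4B)\,r_1(Y)\le qC(S).\qquad∎$$

### B.4 Proof of Lemma 3.6

In the scan of a product set $Y\times[s]$ with $s\ge1$, only level $s$ adds new columns. So $f(Y\times[s])=r_s(Y)$. In particular, a single column costs at most 1.

Let $A=A_{t,u}$. If $t=1$, then $A\times[t-1]$ is empty. Otherwise $\{(t,u)\}$ is $(t-1)$-legal, and
$$r_{t-1}(A)\le h(A,\{(t,u)\})=b.$$

Finally, $h(A,\emptyset)=m$. A nonempty $t$-legal set $J$ does not contain $(t,u)$, and $|J|+1\le9B$. Lemma 3.3 gives
$$h(A,J)\ge(m-b/2)(|J|+1)-(m-b)|J|=m+\tfrac b2(|J|-1)\ge m.$$
Thus $r_t(A)=m$. ∎

### B.5 Proof of Proposition 3.7

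By Lemma 3.6 and the definition of $C$, each set in the instance is priced at no less than its $C$-cost. Since $C$ is nondecreasing and subadditive, $C\le C'$.

The other inequality is clear if $C(S)=m$, so assume $C(S)=f(S)<m$. Let $Y$ be the set of columns that meet $S$, and let $J$ be an inclusion-maximal minimizer for $r_1(Y)$. Buy the column of each player that pays 1 in $S$, and buy $A_{t,u}\times[t-1]$ for each $(t,u)\in J$. By (2) and (5), the cost is at most
$$f(S)+b|J|\le f(S)+2r_1(Y)\le3C(S).$$

It remains to check that $S$ is covered. Take $x\in Y$ whose column was not bought, and let $(x,t)$ be its highest player in $S$. Let $Z$ be the column set just before this player is scanned. Then $x\notin Z$ and $r_t(Z\cup\{x\})=r_t(Z)<m$.

Let $K$ be a minimizer for $r_t(Z\cup\{x\})$. We must have $x\in A(K)$, since otherwise $h(Z,K)=r_t(Z)-1$. By Lemma 3.4 and the maximality of $J$, we have $K\subseteq J$. So $x$ lies in a block of $J$ of level greater than $t$. The corresponding set covers every player of $S$ in column $x$. ∎

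## C Missing Proofs from Section 4

### C.1 Proof of Proposition 4.1

Let $\chi$ be exactly budget-balanced and cross-monotonic, and use the method $\chi/\beta$. Let $R$ be the served set and $O$ an optimal set with $|O|\le k$. By (1), and because served players can afford their shares,
$$C(R)=\chi(R\cap O,R)+\chi(R\setminus O,R)\le C(O)+\beta\sum_{i\in R\setminus O}v_i.$$
Each $i\in O\setminus R$ rejected a share of at most $C(\{i\})/\beta\le C(O)/\beta$. Hence
$$\pi(R)\le\Big(1+\frac k\beta\Big)C(O)+\beta\sum_{i\notin O}v_i.\qquad∎$$

### C.2 Proof of Theorem 4.2

The players are the non-root nodes of a complete binary tree of depth $k$. The sets are the root-to-leaf paths, each of cost 1. Then $C(S)$ is the number of nodes of $S$ with no proper descendant in $S$. Charging 1 to each such node is cross-monotonic and exactly budget-balanced.

Let $\xi$ be cross-monotonic and $\beta$-budget-balanced. Let $T=(i_1,\dots,i_k)$ be the players on a uniformly random root-to-leaf path, ordered downward. Let $i'_\ell$ be the sibling of $i_\ell$, and set $X=T\cup\{i'_1,\dots,i'_k\}$. Since $C(X)=k+1$ and $C(T)=1$, inequality (1) gives $\xi(X\setminus T,X)\ge(k+1)/\beta-1$.

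Given $T_{\ell-1}$, the nodes $i_\ell$ and $i'_\ell$ have the same distribution. Therefore
$$\mathbf E[\Sigma_\xi(T)]=\sum_\ell\mathbf E\big[\xi(i'_\ell,T_{\ell-1}\cup\{i'_\ell\})\big]\ge\mathbf E[\xi(X\setminus T,X)]\ge\frac{k+1}\beta-1.$$
Lemma 2.2(b) proves the first claim.

By Lemma 2.2(a), a Moulin mechanism with finite $\rho=\rho_k(M)$ is $\rho$-budget-balanced. So $\rho(\rho+1)\ge k+1$, which implies $\rho\ge\sqrt k-1/2$. ∎

### C.3 Proof of Theorem 4.3

Let $\chi$ be exactly budget-balanced and cross-monotonic, and fix $\gamma\ge2$. Give player $i$ the weight $w_i=C(\{i\})$, and write $w(T)=\sum_{i\in T}w_i$. Group the players of positive weight into classes $\{i:2^{j-1}<w_i\le2^j\}$, for $j\in\mathbb Z$.

Within each class, repeatedly extract a nonempty set $T$ of remaining players with $C(T)\le\gamma w(T)/n$, until none exists. Let $L$ be the union of the extracted sets. Define
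$$\xi(i,S)=\begin{cases}\chi(i,S\setminus L)/\gamma,&i\notin L,\\[4pt]\displaystyle\frac12\int_0^{w_i}\frac{dy}{|\{i'\in S\cap L:w_{i'}\ge y\}|},&i\in L.\end{cases}$$
The second expression is half the Shapley value of an airport game [9]. Both expressions are cross-monotonic.

*Budget-balance.* Let $W$ be the largest weight in $S\cap L$, or 0 if this set is empty. Then
$$\xi(S,S)=C(S\setminus L)/\gamma+W/2\le C(S).$$
Every player in an extracted set that meets $S$ has weight at most $2W$. These sets are disjoint, so their total cost is at most $2\gamma W$. By subadditivity,
$$C(S)\le C(S\setminus L)+2\gamma W\le4\gamma\,\xi(S,S).$$

*Summability.* Fix an ordered set $T$. The players of $T\cap L$ contribute at most $\mathcal H_nC(T)$ to $\Sigma_\xi(T)$, because their integrands form a harmonic sum for each $y\le C(T)$.

Every other player $i$ contributes at most $w_i/\gamma$. Those with $w_i\le C(T)/\gamma$ have total weight at most $nC(T)/\gamma$. The rest lie in at most $\log\gamma+2$ classes. Since the extraction has stopped, their total weight in each class is at most $nC(T)/\gamma$.

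Theorem 2.1 now gives
$$\rho(M_\xi)\le4\gamma+\mathcal H_n+\frac{n(\log\gamma+3)}{\gamma^2}.$$
Take $\gamma=\max\{2,(n\log n)^{1/3}\}$. ∎

## D Missing Proofs from Section 5

*Proof of Theorem 5.1:* Let $G_0$ be an edge of cost 1, one end of which is the root. Obtain $G_j$ from $G_{j-1}$ by replacing each edge with two internally disjoint two-edge paths, whose edges cost $2^{-j}$. In $G_p$, place $g=2^p$ players at each vertex other than the two original ones. There are $\frac23(4^p-1)g<k^{3/2}$ players.

*A random path.* Let $P_0=G_0$. Obtain $P_j$ from $P_{j-1}$ by independently choosing, for each edge, one of its two replacement paths uniformly at random. Call each such choice a *step* of level $j$. There are $2^{j-1}$ steps of level $j$. The midpoint of the chosen path is the *main* vertex of the step, and the other midpoint is its *side* vertex. Order the steps by level, and within a level by position along the path.

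Independently, order the players at each vertex uniformly at random. Let $W(w,s)$ be the set of the first $s$ players at vertex $w$. Let $T$ consist of all players at main vertices, ordered by step and then by the order at the vertex. Then $|T|<k$. Also $C(T)\le1$, because $T$ lies on $P_p$. For $s\in[g]$, define
$$X_s=T\cup\bigcup_{w'\text{ a side vertex}}W(w',s).$$

*The side vertices are expensive.* Let $w'$ be the side vertex of a level-$j$ step on the edge $(u,v)$. Consider the subgraph of $G_p$ that descends from the edges $(u,w')$ and $(w',v)$. Any path from $w'$ to the root must reach $u$ or $v$ within this subgraph, at cost at least $2^{-j}$.

These subgraphs are edge-disjoint for different steps. Indeed, steps of the same level refine different edges, and steps of later levels refine only descendants of edges of $P_j$. Hence
$$C(X_s)\ge\sum_{j=1}^p2^{j-1}2^{-j}=\frac p2.$$
For any cross-monotonic $\beta$-budget-balanced method $\xi$, inequality (1) now gives
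$$\xi(X_s\setminus T,X_s)\ge\frac p{2\beta}-1.\tag{7}$$

*Exchanging main and side vertices.* Fix a step, with main vertex $w$ and side vertex $w'$. Let $A$ be the set of players at the main vertices of earlier steps. Given the earlier steps, $w$ and $w'$ have the same distribution. Given also $w$ and the set $W(w,s)$, the $s$th player at $w$ is uniform in that set. So the expected contribution of this player to $\Sigma_\xi(T)$ is
$$\begin{aligned}\frac1s\,\mathbf E\big[\xi\big(W(w,s),A\cup W(w,s)\big)\big]&=\frac1s\,\mathbf E\big[\xi\big(W(w',s),A\cup W(w',s)\big)\big]\\&\ge\frac1s\,\mathbf E\big[\xi\big(W(w',s),X_s\big)\big],\end{aligned}$$
where the inequality is cross-monotonicity. Summing over all steps and all $s\in[g]$, and using (7), gives
$$\mathbf E[\Sigma_\xi(T)]\ge\mathcal H_g\Big(\frac p{2\beta}-1\Big).$$

Since $\mathcal H_g\ge p/2$, Lemma 2.2(b) yields
$$\rho_k(M)\ge\frac{p^2}{8\beta}\qquad\text{whenever $M$ is $\beta$-budget-balanced and }\beta\le\frac p4.\tag{8}$$

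Suppose some Moulin mechanism had $\rho_k(M)<p/4$. It would be $(p/4)$-budget-balanced by Lemma 2.2(a), and (8) would give $\rho_k(M)\ge p/2$, a contradiction. So $\rho_k(M)\ge p/4$ always. This also covers the case $\beta>p/4$, in which $p^2/(16\beta)<p/4$. ∎
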